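\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Bo}{\mathsf{B}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\brick}{\mathbf{brick}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
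\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Tropical brick polytopes]{Tropical brick polytopes and realizations of all spherical subword complexes of Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The brick polytope of a word usually has too small a dimension to realize its subword complex. For every word in a finite Weyl group, we lift the brick polytope to a polytope of the correct dimension in the tropical braid variety. The lift is cut out by one explicit inequality for each letter, it is convex in every cluster chart, and its tropical faces form a regular cell complex dual to the subword complex. This answers the tropical version of the polytopality question of A.~Knutson and E.~Miller for Weyl groups, including all multi-associahedra. The Ehrhart function of the lift is the Hilbert function of the Langlands dual brick variety. We also determine the normal compactifications of a cluster variety to which the cluster dilation action extends, in response to a question of L.~Bossinger, M.~Gorsky and J.~Simental.
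\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polytopality of subword complexes}
Let $\G$ be a simple complex algebraic group with Weyl group $W$. Let $\ii=i_1\cdots i_r$ be a word in the vertices of its Dynkin diagram, with Demazure product $w=\delta(\ii)$, and put $d=r-\ell(w)$. The \emph{subword complex} $\Delta(\ii,w)$ consists of the subsets of $[r]$ whose complement contains a reduced word for $w$. Knutson and Miller proved that it is a sphere of dimension $d-1$, and asked whether it is the boundary complex of a convex polytope \cite[Question 6.4]{KM}.

Pilaud and Stump \cite{PSt} realized it by the polar of the \emph{brick polytope} when $\ii$ is root independent. Escobar \cite{Esc} identified the brick polytope with a moment polytope of the brick variety $\brick(\ii)$, which compactifies the braid variety $X(\ii)$. Bossinger, Gorsky and Simental \cite{BGS} then replaced the maximal torus of $\G$ by the cluster dilation group of $X(\ii)$. They showed that the resulting moment polytope is dual to $\Delta(\ii,w)$ exactly when $X(\ii)$ is a torus, or equivalently when $\ii$ is double root free. In that case a single polytope has three properties:
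\begin{itemize}
\item[(a)] its boundary is dual to the subword complex;
\item[(b)] it projects onto the brick polytope;
\item[(c)] its lattice points count sections of an ample line bundle on the brick variety.
\end{itemize}
For general words no ordinary polytope can have all three. Already (a) and (b) are incompatible for the word $1212121$, see \cite[Proposition 5.9]{PSa} and \cite[Section 2.2]{BGS}. However, $X(\ii)$ is always a cluster variety \cite{CGGLSS,GLSB}, and polytopes attached to cluster varieties naturally live in tropical spaces \cite{FG,GHKK}. This suggests the following question.

\begin{question}\label{q:trop}
Does every word admit a tropical polytope with the properties (a), (b) and (c)?
\end{question}

\subsection{Tropical brick polytopes}
The tropical space $X(\ii)^{\trop}$ is a set of degree functions $v$ on the function field of $X(\ii)$. Each open torus in $X(\ii)$, and in particular each cluster, identifies it with $\R^d$. These identifications differ by piecewise linear maps that preserve the integer points.

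The braid variety has natural affine coordinates $z_1,\dots,z_r$, one for each letter. The nonzero ones are cluster monomials \cite{CGGLSS}. Given weights $m\in\R_{>0}^r$, we put
\begin{equation}\label{eq:h}
h_t(m)=\sum_{p\le t}m_p\,\big\langle\alpha_{i_t},\,s_{i_{t-1}}\cdots s_{i_p}\,\omega^\vee_{i_p}\big\rangle ,
\end{equation}
where $\alpha_i$ are the simple roots and $\omega_i^\vee$ the fundamental coweights.

\begin{definition}
The \emph{tropical brick polytope} of $\ii$ is
\[
P(\ii,m)=\{v\in X(\ii)^{\trop}\mid v(z_t)\le h_t(m)\text{ for all }t\in[r]\}.
\]
For $F\subseteq[r]$, the \emph{tropical face} $P_F$ is the subset on which $v(z_t)=h_t(m)$ for all $t\in F$.
\end{definition}

Our main result answers Question~\ref{q:trop}.

\begin{theorem}\label{thm:main}
Let $\ii$ be any word and let $m\in\R_{>0}^r$.
\begin{enumerate}
\item In every torus chart, $P(\ii,m)$ is a convex polytope of dimension $d$, and each $P_F$ is a union of its faces.
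\item The set $P_F$ is nonempty if and only if $F\in\Delta(\ii,w)$. In that case it is a piecewise linear ball of dimension $d-|F|$ with boundary $\bigcup_{F'\supsetneq F}P_{F'}$. Thus the boundary of $P(\ii,m)$ is a regular cell complex dual to $\Delta(\ii,w)$.
\item There is a map, affine linear in every torus chart, that sends $P(\ii,m)$ onto the brick polytope with weights $m$. It sends the point $P_I$ to the brick vector of $I$, for every facet $I$ of $\Delta(\ii,w)$.
\end{enumerate}
\end{theorem}

Each tropical face is again a tropical brick polytope, namely that of the complementary subword. The lattice points are governed by the brick variety $\brick^\vee(\ii)$ of the Langlands dual group, on which integer weights $m$ define an ample line bundle $L(m)$.

\begin{theorem}\label{thm:ehrhart}
Let $m\in\Z_{>0}^r$. For every $k\ge1$, the number of integer points of $kP(\ii,m)$ equals $\dim H^0(\brick^\vee(\ii),L(m)^{\otimes k})$. In particular, it is a polynomial in $k$, and the normalized volume of $P(\ii,m)$ is the degree of $L(m)$.
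\end{theorem}

When $\ii$ is double root free, the tropical faces are ordinary faces. We then recover the polytopality theorem of \cite{BGS}, with explicit inequalities (Corollary~\ref{cor:toric}).

\subsection{Actions on cluster varieties}
The paper \cite{BGS} opens by asking whether the action of the cluster dilation group $\mathbb{T}_A$ on a cluster variety $\cA$ extends to a given partial compactification. It proves that the action extends to brick varieties and to closed Richardson varieties. The valuations used above give a general criterion.

\begin{theorem}\label{thm:action}
Let $\cA\subseteq Y$ be a partial compactification, with $Y$ normal and projective over an affine variety. The action of $\mathbb{T}_A$ extends to $Y$ whenever the cluster volume form has a pole along every prime divisor of $Y$ outside $\cA$, provided that $\mathbb{T}_A$ is connected. More precisely, the action of the identity component $\mathbb{T}_A^\circ$ extends if and only if $\ord_E$ is $\mathbb{T}_A^\circ$-invariant for every such divisor $E$, and every pole of the volume form has this property.
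\end{theorem}

The group $\mathbb{T}_A$ is connected for cluster algebras of really full rank, which include those of braid varieties \cite[Section 3.1]{BGS}.

\subsection{Scope and earlier work}
We do not settle the original, linear question of Knutson and Miller. In a given chart a tropical facet may consist of several ordinary facets, as in Example~\ref{ex:111}.

The isomorphism in Proposition~\ref{prop:open} is the operation of opening a crossing from \cite{Mel,CGGS}. For a letter at an end of the word it goes back to Deodhar \cite{Deo}, and it is related to Knutson's degenerations to subword complexes \cite{Knu}. Our contribution is the degree estimate in Lemma~\ref{lem:degree}, which controls all crossings with a single system of weights.

Convexity in tropical cluster varieties is developed in \cite{FG,GHKK,CMN}. Theta bases for line bundles on compactified cluster varieties are constructed in \cite{GHKK,CMMM}. Theorem~\ref{thm:ehrhart} agrees with what this theory predicts, but we neither use theta functions nor identify our lattice points with them. Polytopes that count sections on Bott--Samelson varieties appear in \cite{GK,Fuj}.

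Theorem~\ref{thm:action} is a short application of standard facts. For compactifications built from theta functions, invariance under dilations is known from \cite{GHKK,BCMN}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and recalls tropical spaces. Section~\ref{sec:open} proves the degree estimate. Theorems~\ref{thm:main}, \ref{thm:ehrhart} and \ref{thm:action} are proved in Sections~\ref{sec:faces}, \ref{sec:lattice} and \ref{sec:action}, respectively. Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and brick vectors}
A position $t\in[r]$ is \emph{essential} if the word $\ii\setminus t$ obtained by deleting it has Demazure product smaller than $w$. The vertices of $\Delta(\ii,w)$ are the nonessential positions, and the link of a vertex $t$ is $\Delta(\ii\setminus t,w)$. The letters of a subword keep their original numbering.

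For a facet $I$ and a position $p$, let $w_{I,p}$ be the ordered product of the $s_{i_q}$ with $q<p$ and $q\notin I$. The \emph{brick vector} of $I$ is
\[
b_m(I)=\sum_{p=1}^r m_p\,w_{I,p}\,\omega^\vee_{i_p},
\]
and the \emph{brick polytope} with weights $m$ is the convex hull of the brick vectors. For $m=(1,\dots,1)$ this is the polytope of \cite{PSt}, formed in the dual root system.

\subsection{Braid and brick varieties}
We take $\G$ simply connected. Fix opposite Borel subgroups $\Bo_\pm=T\U_\pm$ and a pinning $\varphi_i:\mathrm{SL}_2\to\G$. We write $x_i,y_i$ for the corresponding one-parameter subgroups, and $e_\beta,f_\beta$ for root vectors of weights $\beta,-\beta$. Put
\[
\dot s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
B_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix}=x_i(z)\dot s_i=\dot s_i\,y_i(-z),
\]
and $B_\ii(z)=B_{i_1}(z_1)\cdots B_{i_r}(z_r)$. Let $\dot w$ be the product of the $\dot s_i$ along a reduced word for $w$. The \emph{braid variety} is
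\[
X(\ii)=\{z\in\C^r\mid B_\ii(z)\in\dot w\Bo_+\}.
\]
For a subword $\jj$ of $\ii$, the product $B_\jj(z)$ lies in $\overline{\Bo_+\delta(\jj)\Bo_+}$. This closure meets $\Bo_-\dot w\Bo_+$ in $\dot w\Bo_+$ if $\delta(\jj)=w$, and does not meet it otherwise. Hence
\begin{equation}\label{eq:birkhoff}
\{z\mid B_\jj(z)\in\Bo_-\dot w\Bo_+\}=\begin{cases}X(\jj)&\text{if }\delta(\jj)=w,\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
If $\ii$ is reduced, then $X(\ii)$ is the single point $z=0$.

The \emph{brick variety} $\brick(\ii)$ parametrizes sequences of flags $(\Bo^0,\dots,\Bo^r)$ from $\Bo_+$ to $w\Bo_+$ in which $\Bo^{t-1}$ and $\Bo^t$ are equal or in relative position $s_{i_t}$. Let $D_t$ be the locus where $\Bo^{t-1}=\Bo^t$. We use the following facts from \cite[Theorems 20 and 24]{Esc} and \cite[Sections 2 and 4]{BGS}.

\begin{proposition}\label{prop:brick}
The variety $\brick(\ii)$ is smooth, projective and irreducible of dimension $d$. The subscheme $D_t$ is empty if $t$ is essential, and is isomorphic to $\brick(\ii\setminus t)$ otherwise. The divisor $D=\sum_tD_t$ is anticanonical, has simple normal crossings, and has complement $X(\ii)$.
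\end{proposition}

The statements about $D$ are inherited from the Bott--Samelson variety. Its map to the flag variety is $\Bo_+$-equivariant, so it is a product over the cell of $w$, compatibly with the boundary. Its log canonical bundle is pulled back from the flag variety.

We fix a nowhere vanishing volume form $\Omega$ on $X(\ii)$ with simple poles along $D$.

\subsection{Tropical spaces}
Let $\cT\cong(\C^\times)^d$ be a torus with coordinates $x_1,\dots,x_d$. For $a\in\R^d$, put
\[
v_a\Big(\sum_nc_nx^n\Big)=\max\{\langle n,a\rangle\mid c_n\ne0\},\qquad v_a(0)=-\infty,
\]
and extend $v_a$ to rational functions by $v_a(f/g)=v_a(f)-v_a(g)$. Thus $-v_a$ is a valuation. We need the following standard fact, see \cite[Section 1]{GHK}.

\begin{lemma}\label{lem:poles}
Let $E$ be a prime divisor on a normal variety birational to $\cT$. The form $\bigwedge_j dx_j/x_j$ has a pole along $E$ if and only if $-\ord_E=v_a$ for a primitive vector $a\in\Z^d$. Every primitive vector arises in this way.
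\end{lemma}

A \emph{torus chart} of $X(\ii)$ is an open subset isomorphic to $(\C^\times)^d$. Cluster tori are examples.

\begin{lemma}\label{lem:trop}
The set $X(\ii)^\trop=\{v_a\mid a\in\R^d\}$ does not depend on the torus chart. The transition maps are piecewise linear, commute with positive scalars, and preserve $\Z^d$.
\end{lemma}

\begin{proof}
Logarithmic forms pull back to logarithmic forms. Therefore $\Omega$ restricts on each torus chart to a nonzero constant multiple of $\bigwedge dx_j/x_j$. By Lemma~\ref{lem:poles}, the set of $v_a$ with $a$ rational is the same for all charts.

For a second chart with coordinates $x_j'$, put $\phi(a)=(v_a(x'_j))_j$. This map is piecewise linear, homogeneous and integral. For each nonzero rational function $f$, the identity $v_a(f)=v'_{\phi(a)}(f)$ holds for rational $a$. By continuity it holds for all $a$. Now exchange the two charts.
\end{proof}

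If $f$ is a nonzero regular function on $X(\ii)$, then $v\mapsto v(f)$ is a maximum of finitely many integral linear functions in every chart. If $f$ is a unit, it is linear.

\section{Opening a crossing}\label{sec:open}

Fix $m\in\R_{>0}^r$. Define coweights $\mu_1,\dots,\mu_{r+1}$ by
\begin{equation}\label{eq:mu}
\mu_1=m_1\omega_{i_1}^\vee,\qquad \mu_{p+1}=s_{i_p}\mu_p+m_{p+1}\omega^\vee_{i_{p+1}}\quad(1\le p<r),\qquad \mu_{r+1}=s_{i_r}\mu_r .
\end{equation}
Then \eqref{eq:h} reads $h_p=\langle\alpha_{i_p},\mu_p\rangle$. We give $z_p$ the degree $h_p$. The degree of a Laurent polynomial is the largest degree of its monomials.

Fix a position $t$. When $z_t\ne0$, a computation in $\mathrm{SL}_2$ gives
\begin{equation}\label{eq:gauss}
B_{i_t}(z_t)=y_{i_t}(z_t^{-1})\;\alpha_{i_t}^\vee(z_t)\;x_{i_t}(-z_t^{-1}).
\end{equation}
We will move the first factor to the left end of $B_\ii(z)$ and the other two to the right end.

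\subsection{Sliding unipotent elements}
Let $\U_\pm^{i}\subset\U_\pm$ be the unipotent radicals of the two minimal parabolic subgroups attached to $i$. Both are normalized by $B_i(z)$. For $u\in\U^i_+$ and $\bar u\in\U^i_-$ we have
\begin{align}
x_i(a)u\cdot B_i(z)&=B_i(z+a)\cdot B_i(z)^{-1}uB_i(z),\label{eq:right}\\
B_i(z)\cdot \bar u\,y_i(a)&=B_i(z)\bar uB_i(z)^{-1}\cdot B_i(z-a).\label{eq:left}
\end{align}
Iterating \eqref{eq:right} defines an algebraic left action of $\U_+$ on the coordinates $z_p$ with $p>t$. Iterating \eqref{eq:left} defines a right action of $\U_-$ on the coordinates $z_p$ with $p<t$. Let $\tilde z_p$, for $p\neq t$, be the coordinates obtained by sliding $x_{i_t}(-z_t^{-1})$ to the right and $y_{i_t}(z_t^{-1})$ to the left.

\begin{lemma}\label{lem:degree}
For each $p\ne t$, the difference $\tilde z_p-z_p$ is a polynomial in $z_t^{-1}$ and the $z_q$, $q\neq t$, of degree strictly less than $h_p$. It is also such a polynomial in $z_t^{-1}$ and the $\tilde z_q$, where $\tilde z_q$ has degree $h_q$.
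\end{lemma}

\begin{proof}
Consider first the positions to the right of $t$. By \eqref{eq:right}, the subgroup $x_{i_t}$ acts by the flow of a vector field $\xi=\sum_{p>t}a_p\,\partial/\partial z_p$, computed as follows. Start with $n_t=e_{\alpha_{i_t}}$, and for $p>t$ put
\[
n_{p-1}=a_pe_{\alpha_{i_p}}+n'_{p-1},\qquad n'_{p-1}\in\operatorname{Lie}\U_+^{i_p},\qquad n_p=\Ad(B_{i_p}(z_p)^{-1})\,n'_{p-1}.
\]
We claim that
\begin{equation}\label{eq:boundR}
\text{the coefficient of $e_\beta$ in $n_p$ has degree at most }\ h_t+\langle\beta,s_{i_p}\mu_p\rangle .
\end{equation}
For $p=t$ and $\beta=\alpha_{i_t}$ the bound is $0$, as required.

Suppose that \eqref{eq:boundR} holds for $p-1$. By \eqref{eq:mu}, the coefficient of $e_\beta$ in $n_{p-1}$ has degree at most
\[
h_t+\langle\beta,\mu_p\rangle-m_p\langle\beta,\omega^\vee_{i_p}\rangle\le h_t+\langle\beta,\mu_p\rangle .
\]
Taking $\beta=\alpha_{i_p}$ in the first expression gives
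\[
\deg a_p\le h_t+h_p-m_p.
\]
The operator $\Ad(\dot s_{i_p}^{-1}x_{i_p}(-z_p))$ sends $e_\beta$ to a linear combination of terms $z_p^ke_\gamma$ with $\gamma=s_{i_p}(\beta+k\alpha_{i_p})$. The resulting contribution to $n_p$ has degree at most
\[
h_t+\langle\beta,\mu_p\rangle+kh_p=h_t+\langle\gamma,s_{i_p}\mu_p\rangle .
\]
This proves \eqref{eq:boundR}.

Now consider the positions to the left of $t$. By \eqref{eq:left}, the subgroup $y_{i_t}$ acts by the flow of $\bar\xi=-\sum_{p<t}a_p\,\partial/\partial z_p$. Here $\bar n_t=f_{\alpha_{i_t}}$, and for $p<t$
\[
\bar n_{p+1}=a_pf_{\alpha_{i_p}}+\bar n'_{p+1},\qquad \bar n'_{p+1}\in\operatorname{Lie}\U_-^{i_p},\qquad \bar n_p=\Ad(B_{i_p}(z_p))\,\bar n'_{p+1}.
\]
We claim that for $1\le p<t$,
\begin{equation}\label{eq:boundL}
\text{the coefficient of $f_\beta$ in $\bar n_{p+1}$ has degree at most }\ h_t-m_t-\langle\beta,s_{i_p}\mu_p\rangle .
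\end{equation}
For $p=t-1$ and $\beta=\alpha_{i_t}$ the bound is $0$, by \eqref{eq:mu}.

Suppose that \eqref{eq:boundL} holds for some $p>1$. The operator $\Ad(\dot s_{i_p}y_{i_p}(-z_p))$ sends $f_\beta$ to a linear combination of terms $z_p^kf_\gamma$, again with $\gamma=s_{i_p}(\beta+k\alpha_{i_p})$. The resulting contribution to $\bar n_p$ has degree at most
\[
h_t-m_t-\langle\gamma,\mu_p\rangle\le h_t-m_t-\langle\gamma,s_{i_{p-1}}\mu_{p-1}\rangle,
\]
because $\gamma$ is a positive root. This proves \eqref{eq:boundL}. Taking $\beta=\alpha_{i_p}$ gives
\[
\deg a_p\le h_t+h_p-m_t.
\]

The two bounds on $\deg a_p$ show that $z_t^{-1}\xi$ and $z_t^{-1}\bar\xi$ strictly lower degrees. These derivations are triangular, so they are locally nilpotent. The substitution $z\mapsto\tilde z$ and its inverse are given by the exponentials of $\pm z_t^{-1}\xi$ and $\pm z_t^{-1}\bar\xi$, and the lemma follows.
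\end{proof}

\subsection{Sliding the torus element}
For $g\in T$ we have $gB_i(z)=B_i(\alpha_i(g)z)\,s_i(g)$. For $t<p\le r+1$ put
\[
\lambda_p=s_{i_{p-1}}\cdots s_{i_{t+1}}\alpha_{i_t}^\vee .
\]
Let $c_p=\langle\alpha_{i_p},\lambda_p\rangle$ for $t<p\le r$, and $c_p=0$ for $p<t$. Finally, set $z'_p=z_t^{c_p}\tilde z_p$.

\begin{proposition}\label{prop:open}
For $z_t\ne0$ we have
\begin{equation}\label{eq:open}
B_\ii(z)\in\U_-\;B_{\ii\setminus t}(z')\;\lambda_{r+1}(z_t)\;\U_+ .
\end{equation}
If $t$ is essential, then $z_t$ vanishes on $X(\ii)$. Otherwise $z\mapsto(z_t,z')$ is an isomorphism
\[
X(\ii)\cap\{z_t\ne0\}\cong\C^\times\times X(\ii\setminus t).
\]
\end{proposition}

\begin{proof}
Formula \eqref{eq:open} records the result of sliding the three factors in \eqref{eq:gauss}. The map $z\mapsto(z_t,z')$ is an isomorphism from $\{z_t\ne0\}\subset\C^r$ onto $\C^\times\times\C^{r-1}$. By \eqref{eq:open}, the element $B_\ii(z)$ lies in $\Bo_-\dot w\Bo_+$ if and only if $B_{\ii\setminus t}(z')$ does. Now apply \eqref{eq:birkhoff}.
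\end{proof}

Let $t^+$ be the next position after $t$ that carries the letter $i_t$, with $t^+=\infty$ if there is none. Define weights $m'$ on $\ii\setminus t$ by
\[
m'_{t^+}=m_{t^+}+m_t,\qquad m'_p=m_p\quad(p\ne t^+).
\]
They are again positive. Let $\mu'_p$ and $h'_p$ be the quantities attached to $(\ii\setminus t,m')$.

\begin{lemma}\label{lem:weights}
For $t<p\le r+1$ we have
\[
\mu'_p=\mu_p+h_t\lambda_p-\begin{cases}m_t\omega^\vee_{i_t}&\text{if }p<t^+,\\0&\text{otherwise.}\end{cases}
\]
Consequently $h'_p=h_p+c_ph_t$ for every position $p\ne t$.
\end{lemma}

\begin{proof}
For $p=t+1$ the formula follows from \eqref{eq:mu} and the identity $\mu_t=s_{i_t}\mu_t+h_t\alpha_{i_t}^\vee$. It propagates along the recursion \eqref{eq:mu}. Indeed, $s_{i_p}$ fixes $\omega_{i_t}^\vee$ for $t<p<t^+$, and the increase of the weight at $t^+$ cancels the last term.

The second statement follows because $\langle\alpha_{i_p},\omega^\vee_{i_t}\rangle=0$ for $t<p<t^+$, and $\mu'_p=\mu_p$ for $p<t$.
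\end{proof}

\section{Tropical brick polytopes and subword complexes}\label{sec:faces}

We write $P=P(\ii,m)$ and $P_t=P_{\{t\}}$. If $t$ is essential, then $v(z_t)=-\infty$ for all $v$, so $P_t$ is empty.

\begin{proposition}\label{prop:facet}
Let $t$ be nonessential. There is a piecewise linear homeomorphism
\[
P_t\longrightarrow P'=P(\ii\setminus t,m'),\qquad v\mapsto v',
\]
which maps $P_{F\cup\{t\}}$ onto $P'_F$ for every $F\subseteq[r]\setminus\{t\}$. If $m$ is integral, it is a bijection on integer points.
\end{proposition}

\begin{proof}
Choose a torus chart $\cT'$ of $X(\ii\setminus t)$. By Proposition~\ref{prop:open}, $\C^\times\times\cT'$ is a torus chart of $X(\ii)$. In this chart
\begin{equation}\label{eq:product}
X(\ii)^\trop=\R\times X(\ii\setminus t)^\trop,\qquad v=(v(z_t),v').
\end{equation}
Suppose that $v(z_t)=h_t$. By Lemma~\ref{lem:weights},
\[
v'(z'_p)-h'_p=v(\tilde z_p)-h_p\qquad(p\ne t).
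\]
If $v\in P$, then Lemma~\ref{lem:degree} gives $v(\tilde z_p-z_p)<h_p$. Hence $v(\tilde z_p)\le h_p$, with equality if and only if $v(z_p)=h_p$. So $v'\in P'$, and the same inequalities with $p\neq t$ are tight at $v$ and at $v'$.

Conversely, if $v'\in P'$, then $v(\tilde z_p)\le h_p$ for all $p\neq t$. The second statement of Lemma~\ref{lem:degree} then gives $v\in P$.

Finally, $h_t$ is an integer when $m$ is integral, so \eqref{eq:product} matches the integer points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
In any torus chart, $P$ is defined by finitely many linear inequalities, one for each monomial of each $z_t$. Thus $P$ is a convex polyhedron and each $P_F$ is a union of its faces.

We show that $P$ is bounded. Otherwise the rational cone $\{a\mid v_a(z_t)\le0\text{ for all }t\}$ contains a primitive vector $a$. By Lemma~\ref{lem:poles}, $-v_a=\ord_E$ for a divisor $E$ along which $\Omega$ has a pole. The $z_t$ generate $\C[X(\ii)]$, so $\ord_E$ is nonnegative on this ring and has a center on $X(\ii)$. But $\Omega$ is regular on the smooth variety $X(\ii)$, so it is regular along $E$. This is a contradiction.

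Next we show, by induction on $d$, that there is a point at which all the defining inequalities are strict. For $d=0$ all $z_t$ vanish and there is nothing to prove. For $d>0$, choose a nonessential $t$. By induction and Proposition~\ref{prop:facet}, some point of $P$ makes only the $t$-th inequality tight. Decreasing its first coordinate slightly in \eqref{eq:product} gives the required point.

The functions $v\mapsto v(z_t)$ are convex in each chart. It follows that $P$ has dimension $d$ and that its boundary is $\bigcup_tP_t$. This proves (1), and also (2) for $F=\emptyset$.

Now let $t\in F$. If $t$ is essential, then $P_F$ is empty and $F\notin\Delta(\ii,w)$. Otherwise Proposition~\ref{prop:facet} identifies $P_F$ with $P'_{F\setminus t}$, compatibly with all smaller tropical faces. Since $\Delta(\ii\setminus t,w)$ is the link of $t$, statement (2) follows by induction on $d$.
\end{proof}

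For $z\in X(\ii)$, define $\tau(z)\in T$ by $B_\ii(z)\in\dot w\,\tau(z)\,\U_+$. For $v\in X(\ii)^\trop$, let $\tau(v)$ be the real coweight with $\langle\chi,\tau(v)\rangle=v(\chi\circ\tau)$ for all characters $\chi$ of $T$. Put
\[
\pi(v)=w\big(\mu_{r+1}+\tau(v)\big).
\]
Each $\chi\circ\tau$ is a unit, so $\pi$ is affine linear in every chart.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We use induction on $d$. If $d=0$, then $\tau=1$ and
\[
\pi(v)=w\mu_{r+1}=\sum_pm_p\,s_{i_1}\cdots s_{i_{p-1}}\omega^\vee_{i_p}=b_m(\emptyset).
\]

Let $d>0$ and let $t$ be nonessential. Put $\epsilon_t=m_t\,w\omega_{i_t}^\vee$ if $t^+=\infty$, and $\epsilon_t=0$ otherwise. The $T$-component of an element of $\U_-\dot wT\U_+$ is unique, so \eqref{eq:open} gives $\tau(z)=\tau'(z')\lambda_{r+1}(z_t)$. Therefore $\tau(v)=\tau'(v')+h_t\lambda_{r+1}$ on $P_t$. By Lemma~\ref{lem:weights},
\begin{equation}\label{eq:pi}
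\pi(v)=\pi'(v')+\epsilon_t\qquad(v\in P_t).
\end{equation}
Let $I$ be a facet containing $t$. The vector $w_{I,t}\omega^\vee_{i_t}$ equals $w_{I,t^+}\omega^\vee_{i_t}$ if $t^+$ is finite, and equals $w\omega^\vee_{i_t}$ otherwise. Hence
\begin{equation}\label{eq:b}
b_m(I)=b_{m'}(I\setminus t)+\epsilon_t .
\end{equation}
By \eqref{eq:pi}, \eqref{eq:b} and induction, $\pi(P_I)=b_m(I)$ for every facet $I$, and each $\pi(P_t)$ lies in the brick polytope. In a chart, $P$ is the convex hull of its boundary $\bigcup_tP_t$. So $\pi(P)$ is exactly the brick polytope.
\end{proof}

\begin{corollary}\label{cor:toric}
If $\ii$ is double root free, then every nonzero $z_t$ is a Laurent monomial on the torus $X(\ii)$. In this case $P(\ii,m)$ is an ordinary simple polytope whose polar realizes $\Delta(\ii,w)$.
\end{corollary}

\begin{proof}
By \cite[Section 5]{BGS}, the varieties $X(\ii)$ and $X(\ii\setminus t)$, for $t$ nonessential, are tori. By Proposition~\ref{prop:open}, so is $\{z_t\ne0\}$. Removing a nonempty hypersurface from a torus increases the rank of its group of units modulo constants. Hence $z_t$ is a unit, and all the defining inequalities are linear.
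\end{proof}

\section{Lattice points and brick varieties}\label{sec:lattice}

Let $\G^\vee$ be the simply connected group with the dual root system, so that its weights are the coweights of $\G$. Let $Y=\brick^\vee(\ii)$ be its brick variety, with boundary divisors $D_t$. For a coweight $\mu$, let $\cO_p(\mu)$ be the pullback along the $p$-th flag of the corresponding line bundle on the flag variety of $\G^\vee$. Our convention is that dominant $\mu$ give globally generated bundles. For $m\in\Z^r$ put
\[
L(m)=\bigotimes_{p=1}^r\cO_{p-1}(m_p\omega_{i_p}^\vee).
\]

\begin{lemma}\label{lem:bundle}
Let $m\in\Z_{>0}^r$.
\begin{enumerate}
\item $L(m)$ is ample and has no higher cohomology.
\item $L(m)\cong\cO_Y\big(\sum_th_t(m)D_t\big)$.
\item If $t$ is nonessential, then $L(m)|_{D_t}\cong L(m')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The flag $\Bo^r$ is fixed. The flag $\Bo^{p-1}$ is determined by $\Bo^p$ together with its own image in the partial flag variety attached to $\omega^\vee_{i_p}$. So $L(m)$ is the pullback of an ample bundle under a finite map, and is ample. Since $K_Y+D\sim0$, the vanishing follows from the logarithmic Kodaira vanishing theorem \cite{Nor}. That theorem states that $H^j(Y,\cO_Y(K_Y+D)\otimes L)=0$ for $j>0$ when $L$ is ample and $D$ has simple normal crossings.

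(2) On the variety of pairs of flags that are equal or in relative position $s_i$, the diagonal is cut out by a section of the line bundle with weights $(\omega_i^\vee,-s_i\omega_i^\vee)$. A coweight fixed by $s_i$ gives the same line bundle on both factors. Hence
\[
\cO_{t-1}(\mu_t)\otimes\cO_t(-s_{i_t}\mu_t)\cong\cO_Y(h_tD_t).
\]
Take the product over all $t$, use \eqref{eq:mu}, and note that the bundles $\cO_r(\mu)$ are trivial.

(3) On $D_t$, the bundles $\cO_p(\omega_{i_t}^\vee)$ with $t-1\le p<t^+$ are all isomorphic. If $t^+=\infty$, they are trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ehrhart}]
Let $N(m)$ be the number of integer points of $P(\ii,m)$, and put
\[
e(m)=N(m)-\chi(Y,L(m)).
\]
We have $kP(\ii,m)=P(\ii,km)$. By Lemma~\ref{lem:bundle}(1), it suffices to show that $e(m)=0$ for all $m\in\Z_{>0}^r$. We use induction on $d$. The case $d=0$ is clear.

Suppose that $m,\bar m\in\Z_{>0}^r$, and that $h(\bar m)$ is obtained from $h(m)$ by lowering its $t$-th entry by one. Then $N(m)-N(\bar m)$ is the number of integer points of $P_t$. By Lemma~\ref{lem:bundle}(2),
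\[
\chi(Y,L(m))-\chi(Y,L(\bar m))=\chi(D_t,L(m)|_{D_t}).
\]
If $t$ is essential, both differences vanish. Otherwise they agree by Proposition~\ref{prop:facet}, Lemma~\ref{lem:bundle}(3) and induction. So $e(m)=e(\bar m)$.

By \eqref{eq:h}, the map $m\mapsto h(m)$ is a unitriangular automorphism of $\Z^r$. Fix $m\in\Z^r_{>0}$ and a lattice path from $0$ to $h(m)$ with unit coordinate steps. For large $k$, the translate of this path by $h(km)$ lies in the open cone $h(\R_{>0}^r)$. Hence $e(km)=e((k+1)m)$ for large $k$.

By Ehrhart's theorem, $N(km)$ is a quasi-polynomial in $k\geq 1$ whose value at $k=0$ is $1$. The function $\chi(Y,L(km))$ is a polynomial in $k$. Its value at $0$ is $\chi(\cO_Y)=1$, because $Y$ is smooth, projective and rational. Thus $e(km)$ is an eventually constant quasi-polynomial that vanishes at $0$. It is therefore identically zero.
\end{proof}

\section{Torus actions on compactified cluster varieties}\label{sec:action}

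Recall that $\mathbb{T}_A$ consists of the automorphisms of the cluster algebra $A$ that rescale every cluster variable. Its identity component $S=\mathbb{T}_A^\circ$ is a torus. The \emph{cluster volume form} is $\bigwedge dx_j/x_j$ for any cluster $(x_j)$, frozen variables included.

\begin{proof}[Proof of Theorem~\ref{thm:action}]
Suppose that the volume form has a pole along $E$. By Lemma~\ref{lem:poles}, $\ord_E$ is a monomial valuation in a cluster. Dilations rescale the monomials of that cluster, so they preserve $\ord_E$. It remains to prove the criterion.

If the action of $S$ extends to $Y$, then it preserves $Y\setminus\cA$. As $S$ is connected, it preserves each irreducible component, and hence each $\ord_E$.

Conversely, suppose that all the valuations $\ord_E$ are $S$-invariant. Choose an ample line bundle $L$ on $Y$. The ring $R=\bigoplus_{k\ge0}H^0(Y,L^{\otimes k})$ is finitely generated, and $Y=\Proj R$. The variety $\cA$ is normal, so after replacing $L$ by a power we may choose an $S$-linearization of $L|_\cA$ \cite{Sum}. Each $H^0(\cA,L^{\otimes k})$ is then a rational $S$-module. By normality of $Y$,
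\[
R_k=\{\sigma\in H^0(\cA,L^{\otimes k})\mid\ord_E\sigma\ge0\text{ for all prime divisors }E\subseteq Y\setminus\cA\}.
\]

For $g\in S$ and a nonzero rational section $\sigma$ of $L^{\otimes k}$, consider the integer
\[
c(g)=\ord_E(g\sigma)-\ord_E(\sigma).
\]
It does not depend on $\sigma$, because $\ord_E$ is invariant on rational functions. So $c:S\to\Z$ is a homomorphism, and it vanishes because $S$ is divisible. Hence each $R_k$ is an $S$-submodule. The resulting algebraic action on $\Proj R$ extends the action on $\cA$.
\end{proof}

\begin{remark}
The theorem applies to brick varieties by Proposition~\ref{prop:brick}. It also applies to closed Richardson varieties, which are normal and whose boundary divisors are birational images of boundary divisors of a brick resolution \cite{KLS}. This recovers \cite[Theorem 1.2]{BGS}.

Some completeness assumption on $Y$ is needed. Deleting a boundary point that is not fixed can destroy the action without changing the boundary valuations.
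\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:111}
Take $\ii=111$ in type $A_1$ and $m=(1,1,1)$. The subword complex is the boundary of a triangle, while the brick variety is $\mathbb{P}^1\times\mathbb{P}^1$. This mismatch is the basic obstruction in \cite{BGS}. We have
\[
X(\ii)=\{z_1z_2z_3=z_1+z_3\},\qquad h=(1,0,1).
\]

In the chart $(z_1,z_3)$ we have $z_2=z_1^{-1}+z_3^{-1}$. With $a=v(z_1)$ and $c=v(z_3)$, the inequalities are
\[
a\le1,\qquad\max(-a,-c)\le0,\qquad c\le1 .
\]
So $P$ is the unit square, and the tropical facet $P_2$ is the union of two sides.

In the chart $(z_2,f)$ with $f=z_1z_2-1$, we have $z_1=(1+f)/z_2$ and $z_3=(1+f^{-1})/z_2$. With $b=v(z_2)$ and $u=v(f)$, the inequalities are
\[
\max(0,u)-b\le1,\qquad b\le0,\qquad\max(0,-u)-b\le1 .
\]
Now $P$ is the triangle with vertices $(b,u)=(0,\pm1)$ and $(-1,0)$, and the tropical facets are its three sides.

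The square of the brick variety and the triangle of the subword complex are thus the same tropical polytope seen in two charts. In both charts $kP$ has $(k+1)^2$ integer points, in agreement with Theorem~\ref{thm:ehrhart}.
\end{example}

\begin{example}
Let $\mathbf{c}$ be a word for a Coxeter element, and let $\mathbf{w}_0(\mathbf{c})$ be the corresponding sorting word for the longest element. The subword complex of $\mathbf{c}^k\mathbf{w}_0(\mathbf{c})$ is the multi-cluster complex of \cite{CLS}. In type $A_{n-2k-1}$ it is the complex of $k$-triangulations of a convex $n$-gon. For all $k\geq1$ and $n\ge2k+2$, Theorem~\ref{thm:main} gives a tropical polytope of dimension $k(n-2k-1)$ whose tropical vertices are the $k$-triangulations and whose tropical edges are the flips.

The case $n=7$, $k=2$ is the word $1212121$. Its tropical brick polytope has dimension four and projects onto the brick polytope, which no ordinary realization does \cite[Proposition 5.9]{PSa}.
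\end{example}

\end{document}
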